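\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb Z_{\ge 0}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\fM{\mathfrak M}
\def\sx{\mathsf x}
\def\sy{\mathsf y}
\def\sz{\mathsf z}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Removing $\delta$ from equivariant Hilbert schemes]
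{Removing $\delta$ from equivariant Hilbert schemes and colored plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite subgroup of $GL_2(\C)$ and $S$ the minimal resolution of $\C^2/G$. We prove that the generating function of the Poincar\'e polynomials of the $G$-equivariant Hilbert schemes of points of $\C^2$, with one variable for each irreducible representation, is G\"ottsche's product for $S$ times a series with nonnegative coefficients. Their cohomology can therefore be made into a sum of Fock modules over the Heisenberg algebra of $S$, as Johnson conjectured for cyclic groups. The same method proves the conjecture of Davison, Ongaro and Szendr\H{o}i: for a finite diagonal group $G\subset SL_3(\C)$, the generating function of $G$-colored plane partitions, divided by the $|G|$th power of MacMahon's function, has nonnegative coefficients.
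\end{abstract}

\maketitle

\section*{Introduction}

A \emph{partition} is a finite order ideal of $\N^2$, and a \emph{plane partition} is a finite order ideal of $\N^3$. Give the box $(i,j)$ of a partition $\lambda$ the color $i-j$ modulo $r$, and let $\wt(\lambda)\in\N^r$ count the boxes of each color. Write $q^v=\prod_iq_i^{v_i}$ and $t=q_0\cdots q_{r-1}$.

\medskip
\noindent\textbf{Theorem} (Littlewood's decomposition)
\[
\sum_{\lambda}q^{\wt(\lambda)}=\prod_{m=1}^\infty\frac1{(1-t^m)^r}\sum_{\lambda\ \text{an $r$-core}}q^{\wt(\lambda)}.
\]

We call a series $F$ a \emph{positive factor} of a series $Z$ if $Z/F$ has nonnegative coefficients. The positive factor above records the ways of removing copies of $\delta=(1,\dots,1)$ from $\lambda$. In the same way, removing $\delta$-columns splits a proper Young wall into a reduced wall and a partition \cite{KK}. Oh \cite{Oh} found a second splitting of the set of proper Young walls. By comparing the two and cancelling their common factor by induction on the size, he extended the Andrews--Olsson identity \cite{AO}.

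Littlewood's theorem has a geometric form. Let $G\subset GL_d(\C)$ be finite. We identify a $G$-module with its vector $v$ of multiplicities, let $\delta$ be the regular representation, and put $t=q^\delta$. Let $\Hilb^v(\C^d)$ be the scheme of $G$-invariant ideals of $\cO(\C^d)$ with quotient $v$. For diagonal $G$, a box is colored by the character of its monomial, and the monomial ideals in $\Hilb^v(\C^d)$ are the partitions or plane partitions of weight $v$. For $G\subset SL_2(\C)$, the $\Hilb^v(\C^2)$ are Nakajima quiver varieties. Each nonempty one has the Betti numbers of some $\Hilb^k(S)$, where $S$ is the minimal resolution of $\C^2/G$.

Much less is known about the individual spaces $\Hilb^v(\C^2)$ when $G\not\subset SL_2(\C)$. In 2009, Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM} computed the first terms of the series for $v\in\N\delta$ and several cyclic groups, and found no product formula. Bejleri and Zaimi \cite{BZ} proved periodicity results in the order of $G$, and asked whether an infinite dimensional Lie algebra acts naturally on the cohomology. In unpublished lectures, Johnson \cite{J} conjectured for cyclic $G$ that $\bigoplus_kH^*(\Hilb^{v+k\delta}(\C^2))$ admits an action of the Heisenberg algebra of $S$. Numerically, this says that G\"ottsche's product for $S$ is a positive factor. Gao \cite{Gao}, who studies the reduction from orbifold surfaces to their stacky loci, notes that a counterpart of Nakajima's theory is still missing.

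For plane partitions, Young \cite{Y} obtained product formulas for $\Z_r\subset SL_2(\C)$ and for $\Z_2\times\Z_2$. Davison, Ongaro and Szendr\H{o}i \cite{DOS} conjectured that $\mathsf M(t)^{|G|}$ is a positive factor for every finite diagonal $G\subset SL_3(\C)$, where $\mathsf M(t)=\prod_{m\ge1}(1-t^m)^{-m}$.

In this paper we prove both conjectures, the first for all finite subgroups of $GL_2(\C)$ (Theorems \ref{thm:two} and \ref{thm:three}, Corollaries \ref{cor:fock} and \ref{cor:part}). With $c$ the number of exceptional curves of $S$, the positive factors are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
Series counts & Group & Positive factor\\ \hline
Betti numbers & $G\subset GL_2(\C)$ & $\prod_m(1-s^{2m-2}t^m)^{-1}(1-s^{2m}t^m)^{-c}$\\ \hline
partitions & diagonal in $GL_2(\C)$ & $\prod_m(1-t^m)^{-c-1}$\\ \hline
plane partitions & diagonal in $SL_3(\C)$ & $\prod_m(1-t^m)^{-m|G|}$\\ \hline
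\end{tabular}
\end{center}

The aim of removing $\delta$ comes from \cite{Oh}, and our plan resembles the one there: factor one large object in different ways, cancel what the factorizations share, and remove $\delta$ where this is possible. Our large object is a stack of framed representations of the McKay quiver of $\C^3/G$. It has one factorization for each chamber of stability parameters, and one chamber gives the Hilbert schemes. Since the factors do not commute, cancellation leaves a recursion in place of an equality. The recursion is positive when followed towards a point $\theta_v$ attached to $v$ (Section \ref{sec:chambers}). The main new step is to show that, for $d=2$, copies of $\delta$ can be removed and inserted freely near $\theta_v$, and that they are parametrized by the \emph{minimal} resolution (Section \ref{sec:two}). For $d=3$ we delete the wall $\delta^\perp$ from the recursion (Section \ref{sec:three}).

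Several ideas are borrowed. The factorizations are due to Davison and Meinhardt \cite{DM}, and wall-crossing was proposed as a line of attack in \cite{DOS}. The point $\theta_v$ is the attractor point of \cite{KS,MP}. Proposition \ref{prop:induction} is a form of the positivity of broken lines \cite{GHKK,DMa}. The framing for $d=2$ appears in \cite{NYY}, and the reduction to Jordan types in Section \ref{sec:three} is used in \cite{MP}.

\section{The McKay quivers}\label{sec:quivers}

Let $G\subset GL_2(\C)$ be finite, and embed it in $SL_3(\C)$ by $g\mapsto(g,\det g^{-1})$. Every finite diagonal subgroup of $SL_3(\C)$ arises in this way. Let $R=\C[\sx,\sy,\sz]$, let $U\subset R$ be the space of linear forms, and let $H=\{\sz=0\}=\C^2$. Let $\rho_i$ $(i\in I)$ be the irreducible $G$-modules, with $\rho_0$ trivial. For $v\in\N^I$ put $|v|=\sum_iv_i$.

\begin{definition}
Let $d\in\{2,3\}$. A \emph{representation} $V$ consists of a finite dimensional $G$-module, also denoted by $V$, a finite dimensional trivial $G$-module $V_\infty$, and $G$-maps
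\[
(x,y,z):U\otimes V\to V,\qquad \iota:V_\infty\to V,\qquad j:V\to\C\sz\otimes V_\infty .
\]
For $d=3$ the map $j$ is omitted. We call $V$ \emph{unframed} if $V_\infty=0$ and \emph{framed} if $\dim V_\infty=1$. We call it a \emph{module} if
\begin{equation}\label{eq:rel}
[x,y]+\iota j=0,\quad [x,z]=[y,z]=0,\quad\text{and, for $d=2$,}\quad z\iota=0,\quad jz=0.
\end{equation}
\end{definition}

These are the representations of a quiver with vertex set $I\sqcup\{\infty\}$. The function $f=\tr\big(z([x,y]+\iota j)\big)$ is the trace of a cubic potential, and its critical points are the modules. The unframed modules are the finite dimensional $R\rtimes G$-modules.

We write unframed dimension vectors as $v$ and framed ones as $\tilde v=(v,1)$. Put
\[
\chi(\alpha,\beta)=\sum_i\alpha_i\beta_i-\sum_{\text{arrows }i\to i'}\alpha_i\beta_{i'},\qquad
\langle\alpha,\beta\rangle=\chi(\alpha,\beta)-\chi(\beta,\alpha),
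\]
and define a linear form $\theta_v$ on $\Z^I$ by $\theta_v(\beta)=\langle\tilde v,\beta\rangle$. Since $U\otimes\delta\cong U^*\otimes\delta$, we have $\langle\delta,\beta\rangle=0$ for $\beta\in\Z^I$. Hence
\begin{equation}\label{eq:att}
\theta_{v+\delta}=\theta_v,\qquad \theta_v(\delta)=2-d .
\end{equation}

Let $\fM_\gamma$ be the stack of representations of dimension $\gamma$. It is smooth of dimension $-\chi(\gamma,\gamma)$. For an open substack $\mathfrak U$, or a smooth moduli space $\mathfrak U$ of representations, set
\[
[\mathfrak U]=\sum_n\dim H^n_c\big(\mathfrak U',\varphi_f\Q_{\mathfrak U}[\dim\mathfrak U]\big)\,u^n\in\N((u^{-1})).
\]
Here $\varphi_f$ is the vanishing cycle functor, normalized to preserve perversity. For $d=2$ we take $\mathfrak U'=\mathfrak U$. For $d=3$ we assume that $G$ is diagonal and take for $\mathfrak U'$ the closed locus where $x$ is nilpotent, which defines a Serre subcategory. We use symbols $e^\gamma$ with $e^\alpha e^\beta=u^{\langle\alpha,\beta\rangle}e^{\alpha+\beta}$.

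A \emph{slope} is a ratio $\mu=\theta/\kappa$ of real linear forms, with $\kappa$ positive on nonzero dimension vectors. A representation is \emph{$\mu$-semistable} if no nonzero subrepresentation has smaller slope. The cohomological wall-crossing and integrality theorems give the following on graded dimensions.

\begin{theorem}[{\cite[Theorems A and B]{DM}}]\label{thm:DM}
For any slope $\mu$, on the framed or the unframed quiver, the following hold.
\begin{enumerate}
\item With $\nu$ increasing from left to right,
\[
\sum_\gamma[\fM_\gamma]e^\gamma=\prod_\nu\Big(1+\sum_{\mu(\gamma)=\nu}[\fM^{\mu\text{-}\rm ss}_\gamma]e^\gamma\Big).
\]
\item Suppose that the dimension vectors of slope $\nu$ are the multiples of one vector $\beta$. Then the $\nu$th factor is $a(e^\beta)$, where $a(X)$ is a product of series
\[
\prod_{i\ge0}(1+u^{m-2i}X^k)\quad\text{and}\quad\prod_{i\ge0}(1-u^{m-2i}X^k)^{-1}\qquad(m\in\Z,\ k\ge1),
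\]
with finitely many of them for each $k$.
\end{enumerate}
\end{theorem}

Let $\theta\in\R^I$, viewed as a linear form on $\Z^I$. Following King \cite{Ki}, an unframed representation $V$ is \emph{$\theta$-stable} if $\theta(V)=0$ and $\theta(E)>0$ for all subrepresentations $0\ne E\subsetneq V$. A framed representation is \emph{$\theta$-stable} if $\theta$ is positive on its nonzero unframed subrepresentations and negative on its nonzero unframed quotients. Weak inequalities define \emph{$\theta$-semistability}.

\begin{theorem}[{\cite{BKR}, \cite[Section 2]{CI}}]\label{thm:BKR}
Suppose that $\theta(\delta)=0$ and $\theta(\beta)\ne0$ for $0<\beta<\delta$. Let $Y$ be the moduli space of $\theta$-stable unframed modules of dimension $\delta$, with universal family $\cE=\bigoplus_i\rho_i\otimes\cE_i$ and $\cE_0=\cO_Y$.
\begin{enumerate}
\item The support map $\pi:Y\to\C^3/G$ is a projective crepant resolution.
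\item $\Phi=R\Gamma(Y,\cE\otimes-)$ is an equivalence $D^b(Y)\to D^b(R\rtimes G\text{-}\mathrm{mod})$.
\item Put $L_\eta=\bigotimes_i(\det\cE_i)^{\eta_i}$ for $\eta\in\Z^I$ with $\eta(\delta)=0$. If $\eta$ and $\theta$ have the same signs on all $0<\beta<\delta$, then $L_\eta$ is $\pi$-ample.
\end{enumerate}
\end{theorem}

\section{Chambers and cancellation}\label{sec:chambers}

Fix $N\ge|\delta|$. From now on we discard all terms with $|v|>N$. This loses nothing, because $N$ is arbitrary.

The hyperplanes $\beta^\perp$ with $\beta\in\N^I$ and $0<|\beta|\le N$ cut $\R^I$ into open \emph{chambers}. Their relatively open facets are the \emph{walls}. A point of a wall in $\beta^\perp$ is \emph{general} if it vanishes on no integer vector outside $\Q\beta$.

For a chamber $C$, let $\mathcal N_C(v)$ be the smooth moduli space of framed representations of dimension $\tilde v$ which are stable for $\theta\in C$. Let $M_C(v)\subset\mathcal N_C(v)$ be the critical scheme of $f$, and put
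\[
Z_C(v)=[\mathcal N_C(v)]\in\N[u^{\pm1}],\qquad Z_C=\sum_vZ_C(v)q^v .
\]
In the chamber $C_0=\R_{>0}^I$, stability means that $V_\infty$ generates $V$. For $d=2$, the relations \eqref{eq:rel} then force $z=0$, and also $j=0$ by \cite[Chapter 2]{Na}. So in both cases
\begin{equation}\label{eq:hilb}
M_{C_0}(v)=\Hilb^v(\C^d).
\end{equation}

\begin{proposition}\label{prop:cross}
Let the chambers $C_+$ and $C_-$ share a wall in $\beta^\perp$, where $\beta\in\N^I$ is primitive and is positive on $C_+$. There are series $w_n(X)=\sum_kw_{n,k}X^k$ $(n\ge0)$, with $w_{n,0}=1$ and $w_{n,k}\in\N[u^{\pm1}]$, such that
\begin{equation}\label{eq:cross}
\begin{aligned}
Z_{C_+}(v)&=\sum_{k\ge0}w_{n,k}\,Z_{C_-}(v-k\beta)&&\text{if }\theta_v(\beta)=-n,\\
Z_{C_-}(v)&=\sum_{k\ge0}w_{n,k}\,Z_{C_+}(v-k\beta)&&\text{if }\theta_v(\beta)=n.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Put $A=\sum_v[\fM_v]e^v$, $B=\sum_v[\fM_{\tilde v}]e^{\tilde v}$ and $\widehat Z_C=\sum_vZ_C(v)e^{\tilde v}$. For any $\theta$, induction on $|v|$ gives a unique factorization $A=A^-_\theta A^0_\theta A^+_\theta$ into series with constant term $1$ whose other terms have $\theta<0$, $\theta=0$ and $\theta>0$, respectively.

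Let $\theta$ lie in a chamber $C$. We apply Theorem \ref{thm:DM}(1) to the slope $\mu(v,\epsilon)=\theta(v)/(|v|+K\epsilon)$ with $K$ large. Every framed vector then has slope between the negative and the positive unframed slopes. So a framed representation is $\mu$-semistable exactly when it is $\theta$-stable. The stack of these is $\mathcal N_C(v)\times B\C^*$, and $B\C^*$ contributes $u^{-1}+u^{-3}+\cdots$. Thus
\begin{equation}\label{eq:big}
(u-u^{-1})B=A_\theta^-\,\widehat Z_C\,A_\theta^+ .
\end{equation}

Now let $\theta$ be a general point of the wall. By uniqueness, the outer factors in \eqref{eq:big} are $A^-_\theta$ and $A^0_\theta A^+_\theta$ for $C_+$, and $A^-_\theta A^0_\theta$ and $A^+_\theta$ for $C_-$. We equate the two factorizations and cancel:
\[
\widehat Z_{C_+}A^0_\theta=A^0_\theta\widehat Z_{C_-}.
\]
Here $A_\theta^0=a(e^\beta)$ is as in Theorem \ref{thm:DM}(2). Since $\theta_{v-k\beta}(\beta)=\theta_v(\beta)$, comparing coefficients gives \eqref{eq:cross} with $w_n(X)=a(u^nX)/a(u^{-n}X)$. A factor $\prod_{i\ge0}(1\pm u^{m-2i}X^k)^{\pm1}$ of $a$ contributes
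\[
\prod_{i=0}^{kn-1}(1\pm u^{m+kn-2i}X^k)^{\pm1}
\]
to $w_n$, and this has nonnegative coefficients.
\end{proof}

\begin{example}
Let $d=2$ and let $G=\Z_3$ act by scalars. For $\beta=(0,0,1)$ we have $a(X)=\prod_{i\ge0}(1+u^{-1-2i}X)$. For $v=(1,2,k)$ we have $\theta_v(\beta)=-3$, and $w_3=(1+u^2X)(1+X)(1+u^{-2}X)$. Its coefficients are the centered Poincar\'e polynomials of the Grassmannians $\Hilb^{(1,2,k)}(\C^2)={\rm Gr}(k,3)$.
\end{example}

We call a family of series $\overline Z_C=\sum_v\overline Z_C(v)q^v$ over $\Z[u^{\pm1}]$ \emph{admissible} if at every wall it satisfies \eqref{eq:cross} for some series $w_n$ with $w_{n,0}=1$ and $w_{n,k}\in\N[u^{\pm1}]$. By \eqref{eq:att}, the relations \eqref{eq:cross} survive when the series on both sides of the wall are multiplied by the same power series in $t$.

\begin{proposition}\label{prop:induction}
Let $(\overline Z_C)$ be admissible. Suppose that for every $v$ there is a chamber $C_v$ whose closure contains $\theta_v$ and for which $\overline Z_{C_v}(v)\in\N[u^{\pm1}]$. Then $\overline Z_C(v)\in\N[u^{\pm1}]$ for all $C$ and $v$.
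\end{proposition}

\begin{proof}
We use induction on $|v|$. A generic segment from $C$ to $C_v$ passes through a sequence of adjacent chambers and crosses each hyperplane at most once. Consider a step from $C'$ to $C''$ across $\beta^\perp$. The closed half-space containing $C''$ contains $C_v$, and hence $\theta_v$. So \eqref{eq:cross} reads
\[
\overline Z_{C'}(v)=\overline Z_{C''}(v)+\sum_{k\ge1}w_{n,k}\overline Z_{C''}(v-k\beta),\qquad n=|\theta_v(\beta)|.
\]
The last sum has nonnegative coefficients by induction. Adding over the steps proves the claim.
\end{proof}

\section{The factorization in dimension two}\label{sec:two}

Throughout this section $d=2$. Write $P(M;s)=\sum_n\dim H^n(M,\Q)s^n$. By \cite{GS},
\[
\mathsf G(s,t):=\sum_{k\ge0}P(\Hilb^k(S);s)\,t^k=\prod_{m=1}^\infty\frac1{(1-s^{2m-2}t^m)(1-s^{2m}t^m)^c}.
\]
Our aim is the following result.

\begin{theorem}\label{thm:two}
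For every finite subgroup $G\subset GL_2(\C)$, there are polynomials $\overline P_v(s)\in\N[s]$ such that
\[
\sum_vP(\Hilb^v(\C^2);s)\,q^v=\mathsf G(s,t)\sum_v\overline P_v(s)\,q^v .
\]
\end{theorem}

We begin with a criterion for the vanishing cycles to be trivial.

\begin{lemma}\label{lem:smooth}
There are integers $n(v)$ with $n(v+\delta)=n(v)+2$ and the following property. If $z=0$ for every module in $M_C(v)$, then $M_C(v)$ is empty or smooth of pure dimension $n(v)$, and
\[
Z_C(v)=u^{n(v)}P(M_C(v);u^{-1}).
\]
\end{lemma}

\begin{proof}
Let $W$ be the space of data $b=(x,y,\iota,j)$ and $W'$ the space of maps $z$. Then $f$ is the pairing of $z$ with $m(b)$, where $m:W\to W'^*$ is $[x,y]+\iota j$. The critical points are given by $m(b)=0$ and $z\perp{\rm im}\,dm_b$. Put $n(v)=\dim W-\dim W'-\dim{\rm Aut}_G(V)$. The quadratic part of $n(v)$ is unchanged by adding $\delta$, and each of $\iota$ and $j$ gains one dimension.

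If $(b,0)$ is stable, so is $(b,z)$ for every $z$. The hypothesis therefore makes $dm_b$ surjective at each stable critical point. So $f$ is a Morse--Bott function with critical locus of dimension $n(v)$. Its vanishing cycle sheaf is the orientation system of the normal Hessian, shifted by $n(v)$. The $z$-directions form an isotropic subbundle of half the normal rank, which trivializes this system. Poincar\'e duality gives the formula.
\end{proof}

\subsection{Modules as complexes}
For a module $V$, consider the ADHM complex
\[
V\otimes R\xrightarrow{(x-\sx,\ y-\sy,\ j)}(V\oplus V\oplus V_\infty)\otimes R\xrightarrow{(\sy-y,\ x-\sx,\ \iota)}V\otimes R
\]
in degrees $-2,-1,0$. Extend $z$ by zero on $V_\infty$. By \eqref{eq:rel}, $z-\sz$ is an endomorphism of this complex. Let $K(V)$ be its cone. It is a complex of projective $R\rtimes G$-modules, generated in degrees $0,-1,-2,-3$ by
\[
V,\qquad (U\otimes V)\oplus V_\infty,\qquad(\Lambda^2U\otimes V)\oplus(\C\sz\otimes V_\infty),\qquad V .
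\]

\begin{lemma}\label{lem:K}
Let $V$ be a framed or unframed module and $E$ an unframed module.
\begin{enumerate}
\item $K(E)\cong E$. If $V$ is framed, then $H^{-1}K(V)$ is an ideal of finite colength in $\cO_H$, $H^0K(V)$ has finite length, and there is no other cohomology.
\item The complex $\Hom_{R\rtimes G}(K(V),E)$ has
\[
H^0=\Hom(V,E),\qquad H^1=\Ext^1(V,E),\qquad H^3=\Hom(E,V)^*.
\]
\item If multiplication by $\sz$ on $K(V)$ is zero in the derived category of $R$, then $z=0$ on $V$.
\item A framed module $V$ is determined up to isomorphism by the object $K(V)$ of $D^b(R\rtimes G\text{-}\mathrm{mod})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $K(E)$ is the Koszul resolution of $E$. For framed $V$, let $V'$ be the submodule generated by $V_\infty$, and put $V''=V/V'$. By \eqref{eq:hilb}, $V'$ corresponds to an ideal $J\subset\C[\sx,\sy]$. Its ADHM complex has cohomology $J[\sz]$ in degree $-1$ only \cite[Chapter 2]{Na}, so $K(V')\cong J[1]$. As $K$ is exact, $H^{-1}K(V)=J$ and $H^0K(V)=V''$.

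(2) Let $V_i$ and $E_i$ be the spaces at the vertices of the quiver. The complex is
\begin{equation}\label{eq:four}
\bigoplus_i\Hom(V_i,E_i)\to\bigoplus_{i\to i'}\Hom(V_i,E_{i'})\to\bigoplus_{i\to i'}\Hom(V_{i'},E_i)\to\bigoplus_i\Hom(V_i,E_i).
\end{equation}
The first map takes commutators with the arrows. The second gives the off-diagonal blocks of the relations \eqref{eq:rel} for a block triangular representation on $E\oplus V$. This identifies $H^0$ and $H^1$. The transpose of the last map takes commutators of a linear map $E\to V$ with the arrows, which identifies $H^3$.

(3) Consider the complexes in degrees $-1,0$ such that $H^0$ has finite length and $H^{-1}$ has no nonzero submodule of finite length. They form an abelian category, the tilt at a torsion pair. By (1), $K$ takes framed and unframed modules to this category. It preserves short exact sequences and kills no nonzero module. Factoring a morphism through its image, we see that $K$ is faithful. This also holds when $G$ is forgotten. Then $z$ is an endomorphism of $V$, and $K(z)$ is homotopic to $\sz$ because $K(V)$ is the cone of $z-\sz$. So $z=0$.

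(4) The object $K(V)$ determines $V''$ and the isomorphism class of $J$. Isomorphic ideals of finite colength in $\C[\sx,\sy]$ are equal, and their automorphisms are scalars. It thus suffices to show that the linear map $\Ext^1(V'',V')\to\Hom(V'',J[2])$ induced by $K$ is injective. Suppose that $K(V)\to V''$ has a section. The map $\Hom(V'',V)\to\Hom(V'',K(V))$ is injective by faithfulness. Both spaces have the same dimension, by (2) and Serre duality. So the section comes from a map of modules, and this splits $V\to V''$.
\end{proof}

\subsection{Reduced modules}
Let $F$ be a wall in $\delta^\perp$ and $\theta$ a general point of $F$. Let $Y$, $\cE$ and $\Phi$ be as in Theorem \ref{thm:BKR}, and write $\cE_p=\Phi(\cO_p)$ for $p\in Y$. By analogy with Young walls, we call a $\theta$-stable framed module \emph{reduced}. Let $\mathcal R[v]$ be the set of isomorphism classes of reduced modules of dimension $\tilde v$.

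\begin{proposition}\label{prop:reduced}\
\begin{enumerate}
\item $\Phi$ identifies the sheaves of finite length on $Y$ with the $\theta$-semistable unframed modules.
\item Let $V\in\mathcal R[v]$, and suppose that $\theta_v$ lies in the closure of $F$. Then the strict transform of $H/G$ in $Y$ is the minimal resolution $S$, and $K(V)\cong\Phi(L)[1]$ for a line bundle $L$ on $S$. Moreover, $\mathcal R[v]$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), it suffices to show that every $\theta$-stable unframed module is some $\cE_p$. We treat both parts together. Let $V$ be either a $\theta$-stable unframed module which is not an $\cE_p$, or a module as in (2). In the first case its dimension is a multiple of $\delta$, and we put $\epsilon=0$, $\eta=0$. In the second case we put $\epsilon=1$, $\eta=\theta_v$.

Let $\cC=\Hom_{R\rtimes G}(K(V),\cE)$. This is a complex of vector bundles on $Y$, and adjunction gives $\Phi^{-1}K(V)=\cC^\vee$. Stability implies $\Hom(V,\cE_p)=\Hom(\cE_p,V)=0$ for all $p$. By Lemma \ref{lem:K}(2), $\cC$ is quasi-isomorphic to a map of vector bundles
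\[
\sigma:\cC^1/\cC^0\longrightarrow\ker(\cC^2\to\cC^3).
\]
The free orbits form an open subset of $\C^3/G$ whose complement has codimension at least two. Over it, $\pi$ is an isomorphism and $\cC^\vee$ pulls back to $K(V)$. By Lemma \ref{lem:K}(1), $\sigma$ is generically invertible, and the effective divisor $D$ of $\det\sigma$ satisfies $\pi_*D=\epsilon\overline H$, where $\overline H=H/G$. Taking determinants in \eqref{eq:four} gives
\[
\cO_Y(D)\cong\det\cC^2\otimes(\det\cC^1)^{-1}\cong L_\eta .
\]
Since $\eta$ is a limit of rational points of $F$, the divisor $D$ is $\pi$-nef by Theorem \ref{thm:BKR}(3).

The negativity lemma \cite[Lemma 3.39]{KM} says that an exceptional $\Q$-divisor whose negative is $\pi$-nef is effective. Hence
\[
0\le D\le\epsilon\,\pi^*\overline H .
\]
If $\epsilon=0$, then $\sigma$ is invertible and $V=0$. This proves (1).

Let $\epsilon=1$. The pair $(\C^3,H)$ is purely log terminal, and the quotient map is \'etale in codimension one. So all exceptional divisors over $(\C^3/G,\overline H)$ have discrepancy greater than $-1$ \cite[Proposition 5.20]{KM}. As $\pi$ is crepant, every exceptional divisor has coefficient less than $1$ in $\pi^*\overline H$. But $D$ has integer coefficients. Thus $D$ is the strict transform of $\overline H$.

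The group $\C^*$ acts nontrivially on $Y$ by scaling $z$, and it fixes $D$ pointwise. So $D$ is a component of the fixed locus, and is smooth. The map $D\to\overline H$ is projective and birational, and $K_D=D|_D$ is nef over $\overline H$. Therefore $D=S$.

Since $\det\sigma$ is a reduced equation of the smooth divisor $S$, the map $\sigma$ has corank one along $S$. So $L={\rm coker}\,\sigma^\vee$ is a line bundle on $S$, and $\cC^\vee\cong L[1]$. Finally, ${\rm Pic}(S)$ is countable, and hence so is $\mathcal R[v]$ by Lemma \ref{lem:K}(4). Being the set of points of a complex variety, it is finite.
\end{proof}

\subsection{Removal and insertion of $\delta$}

\begin{proposition}\label{prop:insert}
Suppose that $\theta_v$ lies in the closure of $F$. Let $C$ be the chamber adjacent to $F$ on which $\delta$ is positive. Then there is a homeomorphism
\[
\bigsqcup_{k\ge0}\mathcal R[v-k\delta]\times\Hilb^k(S)\longrightarrow M_C(v),
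\]
and $z=0$ for every module in $M_C(v)$.
\end{proposition}

\begin{proof}
A framed module $V$ lies in $M_C(v)$ if and only if it is $\theta$-semistable and has no nonzero unframed quotient on which $\theta$ vanishes. Such a quotient would be $\theta$-semistable. So by Proposition \ref{prop:reduced}(1), the second condition says that $\Hom(V,\cE_p)=0$ for all $p$.

\emph{Removal.} The unframed submodules of $V\in M_C(v)$ on which $\theta$ vanishes are closed under sums. Let $E$ be the largest. Then $E=\Phi(\cQ)$ for a sheaf $\cQ$ of some length $k$, and $V^\circ=V/E$ belongs to $\mathcal R[v-k\delta]$. Since $\theta_{v-k\delta}=\theta_v$, we have $K(V^\circ)\cong\Phi(L)[1]$ for a line bundle $L$ on $S$.

\emph{Insertion.} Given $V^\circ\in\mathcal R[v-k\delta]$ and $\cQ$ of length $k$, Lemma \ref{lem:K}(2) yields
\[
\Ext^1(V^\circ,\Phi(\cQ))\cong\Hom_Y(L,\cQ),
\]
naturally in $\cQ$. The extension $V$ given by $\psi:L\to\cQ$ is $\theta$-semistable, and $\Phi(\cQ)$ is its largest unframed submodule on which $\theta$ vanishes. By the long exact sequence,
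\[
\Hom(V,\cE_p)=\ker\big(\psi^*:\Hom(\cQ,\cO_p)\to\Hom(L,\cO_p)\big).
\]
So $V\in M_C(v)$ exactly when $\psi$ is surjective. As ${\rm Aut}(V^\circ)=\C^*$, two surjections give isomorphic modules exactly when they have the same kernel. The quotients of $L$ of length $k$ form $\Hilb^k(S)$. We have obtained a bijection.

Insertion is a morphism. Indeed, let $\cC$ be the complex attached to $V^\circ$. A family of maps $\psi$ over an affine base is a section of $(\cC^1/\cC^0)\otimes\cQ$ killed by $\sigma$. The support of the family $\cQ$ is affine, so the section lifts to a cocycle in $\cC^1\otimes\cQ$, which defines a family of modules.

This morphism is also proper. For $h\in\C[\sx,\sy]^G$, with any ordering of the variables, $\tr h(x,y)$ is a regular function on $M_C(v)$. Its value at the image of $\xi\in\Hilb^k(S)$ is a constant plus $|G|\sum_{p\in\xi}h(\pi(p))$, where points are counted with multiplicity. These sums generate the coordinate ring of ${\rm Sym}^k(\C^2/G)$, over which $\Hilb^k(S)$ is proper. The sets $\mathcal R[v-k\delta]$ are finite, so our bijection is proper, and hence a homeomorphism.

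Finally, $\psi$ is up to sign the connecting morphism of the triangle $\Phi(\cQ)\to K(V)\to K(V^\circ)$. So $K(V)\cong\Phi(\ker\psi)[1]$, where $\ker\psi$ is an $\cO_S$-module. Now $\sz$ acts as zero on the vector bundle $\cE|_S$, since it does so generically. Hence it acts as zero on a \v Cech complex computing $\Phi(\ker\psi)$. Lemma \ref{lem:K}(3) gives $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The family $\overline Z_C=Z_C/\mathsf G(u^{-1},u^2t)$ is admissible by Proposition \ref{prop:cross}. Let $v$ be given. By \eqref{eq:att}, $\theta_v$ lies in $\delta^\perp$, and so in the closure of a wall $F\subset\delta^\perp$. Let $C_v$ be the chamber of Proposition \ref{prop:insert}. That proposition and Lemma \ref{lem:smooth} apply to every $v'\in\N^I$ of the form $v-l\delta$ with $l\ge0$. Each $\Hilb^k(S)$ that occurs has dimension $2k=n(v')$, so
\[
Z_{C_v}(v')=\sum_{k\ge0}|\mathcal R[v'-k\delta]|\;u^{2k}P(\Hilb^k(S);u^{-1}).
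\]
Hence $\overline Z_{C_v}(v)=|\mathcal R[v]|\ge0$. By Proposition \ref{prop:induction}, $\overline Z_{C_0}$ has nonnegative coefficients.

On the other hand, $Z_{C_0}(v)=u^{n(v)}P(\Hilb^v(\C^2);u^{-1})$ by \eqref{eq:hilb} and Lemma \ref{lem:smooth}. As $n(v-k\delta)=n(v)-2k$, the theorem holds with $\overline P_v(s)=s^{n(v)}\overline Z_{C_0}(v)|_{u=1/s}$. No negative powers of $s$ occur, because $1/\mathsf G\in\Z[s][[t]]$.
\end{proof}

The space $\mathbb F=\bigoplus_kH^*(\Hilb^k(S))$ is the Fock module of the Heisenberg algebra of $S$, by the theorem of Nakajima and Grojnowski \cite[Chapter 8]{Na}. So we obtain Johnson's conjecture.

\begin{corollary}\label{cor:fock}
For every $v$, there is a bigraded vector space $\Omega_v$ and an isomorphism
\[
\bigoplus_{k\in\Z}H^*(\Hilb^{v+k\delta}(\C^2))\cong\mathbb F\otimes\Omega_v
\]
which respects $k$ and the cohomological degree. In particular, the left side admits a bigraded action of the Heisenberg algebra of $S$.
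\end{corollary}

For diagonal $G$, the total Betti number of $\Hilb^v(\C^2)$ is the number of its monomial ideals, by the Bia\l ynicki-Birula decomposition. We may therefore set $s=1$.

\begin{corollary}\label{cor:part}
For every finite diagonal $G\subset GL_2(\C)$, the series $\prod_{m\ge1}(1-t^m)^{c+1}\sum_\lambda q^{\wt(\lambda)}$ has nonnegative coefficients.
\end{corollary}

\section{The factorization for plane partitions}\label{sec:three}

Now let $d=3$ and let $G$ be diagonal. We prove the conjecture of \cite{DOS}.

\begin{theorem}\label{thm:three}
For every finite diagonal subgroup $G\subset SL_3(\C)$, the series
\[
\mathsf M(t)^{-|G|}\sum_{\lambda\ \text{\rm a plane partition}}q^{\wt(\lambda)}
\]
has nonnegative coefficients.
\end{theorem}

\begin{lemma}\label{lem:parity}
For fixed $C$ and $v$, all exponents of $u$ in $Z_C(v)$ have the same parity.
\end{lemma}

\begin{proof}
The function $f$ is linear in $z$. So dimensional reduction \cite[Appendix A]{Da} identifies $H_c^*(\fM'_\gamma,\varphi_f\Q)$ with the compactly supported cohomology of the substack of $\fM'_\gamma$ where $[x,y]=0$. Stratify this substack by the graded Jordan type of the nilpotent map $x$. There are finitely many strata. Each is the quotient of a vector space by ${\rm Aut}_G(V,x)\times GL(V_\infty)$, which is an extension of a product of general linear groups by a unipotent group. So the strata, and hence their union, have compactly supported cohomology in even degrees only.

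Thus the series $A$ and $B$ in the proof of Proposition \ref{prop:cross} involve only monomials $u^ne^\gamma$ with $n\equiv\chi(\gamma,\gamma)$ modulo $2$. These monomials are closed under multiplication. So the same holds for $A_\theta^\pm$ and their inverses, and \eqref{eq:big} gives the claim.
\end{proof}

\begin{proposition}\label{prop:count}\
\begin{enumerate}
\item $Z_{C_0}|_{u=1}=\sum_\lambda q^{\wt(\lambda)}$, where $\lambda$ runs over plane partitions.
\item If $C_+$ and $C_-$ share a wall in $\delta^\perp$, with $\delta$ positive on $C_+$, then $Z_{C_+}|_{u=1}=\mathsf M(t)^{|G|}\,Z_{C_-}|_{u=1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The torus $T=(\C^*)^3$ scales $x,y,z$, and $T_0=T\cap SL_3(\C)$ preserves $f$. Suppose that the $T_0$-fixed points of $M=M_C(v)$ are fixed by $T$, and that $T_0$ has no invariants in their Zariski tangent spaces. We claim that
\begin{equation}\label{eq:fixed}
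Z_C(v)|_{u=1}=|M^{T_0}| .
\end{equation}
By Lemma \ref{lem:parity}, the left side is the absolute value of the Euler characteristic of the vanishing cycle sheaf on the locus where $x$ is nilpotent. This locus contains the fixed points, and only they contribute. By \cite[Theorem 3.4]{BF}, a fixed point $p$ contributes $(-1)^{\dim T_pM}$. Now $f$ has weight $1$ under the scaling of $z$. So its Hessian at $p$ pairs the weights $n$ and $1-n$, and has even rank. Hence $\dim T_pM\equiv\dim\mathcal N_C(v)$ modulo $2$ for all $p$, which proves \eqref{eq:fixed}.

(1) The $T_0$-fixed ideals $J\subset R$ of finite colength are the monomial ideals, and $\Hom(J,R/J)^{T_0}=0$ for each of them \cite[Lemma 4.1]{BF}. So \eqref{eq:fixed} applies to \eqref{eq:hilb}.

(2) Since $\theta_v(\delta)=-1$ for all $v$, Proposition \ref{prop:cross} gives $Z_{C_+}=w_1(t)Z_{C_-}$. A framed representation of dimension $(k\delta,1)$ has an unframed subrepresentation of dimension $k\delta$. So $Z_{C_-}(k\delta)=0$ for $k>0$, and $w_1(t)=\sum_kZ_{C_+}(k\delta)t^k$.

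Let $\theta$ be a general point of the wall. A point of $M_{C_+}(k\delta)$ is a $\theta$-semistable unframed module with an invariant vector which lies in no proper $\theta$-semistable submodule. Proposition \ref{prop:reduced}(1) concerns only unframed modules, so it applies here. It turns such a pair into a sheaf of length $k$ on $Y$ with a generating section. This gives a $T$-equivariant bijection $M_{C_+}(k\delta)\to\Hilb^k(Y)$. It also identifies the tangent spaces, because on both sides a first order deformation is a self-extension together with a lift of the vector.

The smooth toric variety $Y$ is covered by $|G|$ charts $\C^3$. On each of them $T_0$ acts through the whole torus preserving the volume form. So \eqref{eq:fixed} applies as in (1), and the fixed points are the $|G|$-tuples of plane partitions of total size $k$. Therefore $w_1(t)|_{u=1}=\mathsf M(t)^{|G|}$.
\end{proof}

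\begin{proof}[Proof of Theorem \ref{thm:three}]
Define
\[
\overline Z_C=\begin{cases}\mathsf M(t)^{-|G|}Z_C|_{u=1}&\text{if $\delta$ is positive on $C$},\\ Z_C|_{u=1}&\text{if $\delta$ is negative on $C$}.\end{cases}
\]
At a wall outside $\delta^\perp$, this family satisfies \eqref{eq:cross} with the series $w_n|_{u=1}$. At a wall in $\delta^\perp$, it satisfies \eqref{eq:cross} with $w_n=1$, by Proposition \ref{prop:count}(2). So it is admissible.

By \eqref{eq:att}, $\delta$ is negative on any chamber $C_v$ whose closure contains $\theta_v$. Thus $\overline Z_{C_v}(v)=Z_{C_v}(v)|_{u=1}\ge0$. By Proposition \ref{prop:induction}, $\overline Z_{C_0}$ has nonnegative coefficients, and by Proposition \ref{prop:count}(1) it is the series in the theorem.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The exponent $|G|$ in Theorem \ref{thm:three} cannot be raised, since $\Hilb^\delta(\C^3)$ is a crepant resolution \cite{BKR} and so has exactly $|G|$ fixed points. For $G$ without reflections, $\Hilb^\delta(\C^2)=S$ by \cite{Is}, so the exponent $c+1$ in Corollary \ref{cor:part} cannot be raised either.
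\item The action in Corollary \ref{cor:fock} is transported along an isomorphism which is not canonical. We do not construct it by correspondences, so the natural action asked for in \cite{BZ} remains open. We also do not treat the quantized form of the conjecture in \cite{DOS}.
\end{enumerate}
\end{remark}

\appendix
\section{The first terms for the scalar group $\Z_3$}

Here $c=1$. Put $\ell=s^2$. According to the computations in \cite{GLM}, we have $\sum_kP(\Hilb^{k\delta}(\C^2);s)t^k=\prod_{i,k}(1-\ell^it^k)^{-a_{ik}}$, where
\begin{align*}
\sum a_{ik}\ell^it^k={}&(1+\ell)t+(2\ell+2\ell^2+\ell^3)t^2+(2\ell^2+2\ell^3+\ell^4)t^3\\
&+(-\ell^2+\ell^3-\ell^6)t^4-(\ell^3+\ell^5+\ell^6+\ell^7)t^5+\cdots.
\end{align*}
The exponents $a_{ik}$ have both signs. Dividing the product by $\mathsf G(s,t)$ nevertheless gives
\[
\sum_k\overline P_{k\delta}(s)t^k=1+(1+\ell+\ell^2)(\ell t^2+\ell^2t^3+\ell^3t^4+\ell^4t^5)+O(t^6),
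\]
in agreement with Theorem \ref{thm:two}.

\begin{thebibliography}{99}

\bibitem{AO} G. E. Andrews and J. B. Olsson, \emph{Partition identities with an application to group representation theory}, J. Reine Angew. Math. \textbf{413} (1991).

\bibitem{BF} K. Behrend and B. Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008).

\bibitem{BZ} D. Bejleri and G. Zaimi, \emph{The topology of equivariant Hilbert schemes}, arXiv:1512.05774.

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem{CI} A. Craw and A. Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004).

\bibitem{Da} B. Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. \textbf{68} (2017).

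\bibitem{DMa} B. Davison and T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. \textbf{226} (2021).

\bibitem{DM} B. Davison and S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential, and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

\bibitem{DOS} B. Davison, J. Ongaro and B. Szendr\H{o}i, \emph{Enumerating coloured partitions in 2 and 3 dimensions}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020); arXiv:1811.12857.

\bibitem{Gao} S. Gao, \emph{Total cohomology of Hilbert schemes of orbisurfaces I: Reduction to stacky loci}, arXiv:2610.15688.

\bibitem{GS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993).

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

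\bibitem{GLM} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, \emph{On generating series of classes of equivariant Hilbert schemes of fat points}, Mosc. Math. J. \textbf{10} (2010); arXiv:0905.1779.

\bibitem{Is} A. Ishii, \emph{On the McKay correspondence for a finite small subgroup of $GL(2,\C)$}, J. Reine Angew. Math. \textbf{549} (2002).

\bibitem{J} P. Johnson, lectures on orbifold Hilbert schemes and generalized cores and quotients, unpublished.

\bibitem{KK} S.-J. Kang and J.-H. Kwon, \emph{Crystal bases of the Fock space representations and string functions}, J. Algebra \textbf{280} (2004).

\bibitem{Ki} A. King, \emph{Moduli of representations of finite dimensional algebras}, Q. J. Math. \textbf{45} (1994).

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.

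\bibitem{MP} S. Mozgovoy and B. Pioline, \emph{Attractor invariants, brane tilings and crystals}, arXiv:2012.14358.

\bibitem{Na} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem{NYY} T. Nishinaka, S. Yamaguchi and Y. Yoshida, \emph{Two-dimensional crystal melting and D4-D2-D0 on toric Calabi--Yau singularities}, J. High Energy Phys. \textbf{05} (2014).

\bibitem{Oh} S.-j. Oh, \emph{The Andrews-Olsson identity and Bessenrodt insertion algorithm on Young walls}, arXiv:1212.5986.

\bibitem{Y} B. Young, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, with an appendix by J. Bryan, Duke Math. J. \textbf{152} (2010).

\end{thebibliography}

\end{document}
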